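\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dst}{\mathrm{d}}
\newcommand{\weakto}{\stackrel{\ast}{\rightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Convergence of entropic transfer operators]{A short proof of convergence for entropic transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junge, Matthes and Schmitzer showed that the discretizations of an entropic transfer operator converge to it in norm, and hence in spectrum. We give a short proof of this theorem in its full generality. Following an idea of Eckstein and Nutz, we place the original and the discrete kernel on one probability space. Their Hilbert--Schmidt distance is then controlled by a single integral in which the dual potentials cancel, so that no compactness argument and no regularity or stability theory for the potentials is needed. The same estimate gives an explicit rate for Lipschitz maps, and convergence of the spectrum of the discrete Markov matrix itself for every reference measure.
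\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Let a dynamical system be given by a map $F$ on a state space $\cX$. When single orbits are too irregular to be informative, one follows distributions of states instead. These evolve linearly under the transfer operator, whose eigenvalues near the unit circle signal almost invariant and almost cyclic sets \cite{DJ}. Computing them meets two obstacles: the operator is in general not compact, and $F$ does not map a finite cloud of sample points into itself.

Junge, Matthes and Schmitzer \cite{JMS} remove both obstacles by one device. After each application of $F$, mass is carried back to the reference measure by an optimal transport plan with entropic regularization $\eps>0$. For a measure $\mu$ this produces a compact Markov operator $T^\eps$ on $L^2(\mu)$, and for a point cloud $\mu^N$ a Markov matrix $T^{N,\eps}$. Their main theorem \cite[Proposition~1]{JMS} states that if $\mu^N$ converges weakly to $\mu$, then a natural extension $\hat T^{N,\eps}$ of $T^{N,\eps}$ converges to $T^\eps$ in Hilbert--Schmidt norm. Convergence of eigenvalues and eigenvectors follows.

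The proof in \cite{JMS} works by showing that the dual potentials of the discrete transport problems converge uniformly. The later quantitative analysis of a related operator by Bi, Sarrazin, Schmitzer and Stier \cite{BSSS} relies on sample complexity estimates for entropic transport.

\subsection{Contribution and outline}

The contribution of this note is a proof in which the potentials never have to be compared. The extension $\hat T^{N,\eps}$ is defined through a transport plan $\gamma^N$ between $\mu$ and $\mu^N$, and we use this plan as the underlying probability space. On it, the kernels of $T^\eps$ and $T^{N,\eps}$ are both bistochastic. Their difference is therefore orthogonal to every function of one variable, in particular to the potentials. Testing it against the difference of the logarithms of the kernels gives the theorem.

The reduction of a change of marginals to a change of cost, and the use of this integral, are due to Eckstein and Nutz \cite[Section~3.3 and Lemma~4.5]{EN}, who obtained H\"older estimates for transport plans from them. What we add is the observation that the estimate closes linearly in $L^2$, and that the quantity it controls is exactly the Hilbert--Schmidt distance of the two transfer operators on $L^2(\gamma^N)$. As a by-product, the spectrum of $T^{N,\eps}$ itself converges for every $\mu$. In \cite[Section~4.7]{JMS} this is obtained when $\gamma^N$ is induced by a map, or when $\cX\subset\R^d$ and $\mu$ has no atoms.

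Section~\ref{sec:background} recalls the definitions. The complete proof of the main theorem is in Sections~\ref{sec:kernels} and~\ref{sec:convergence}, and the spectral consequences are derived in Sections~\ref{sec:spectrum} and~\ref{sec:matrix}. Section~\ref{sec:example} works out an example, and Section~\ref{sec:comparison} compares the argument with earlier ones.

\subsection{General hypotheses and notations}

We fix a compact metric space $(\cX,\dst)$, a continuous map $F:\cX\to\cX$, a number $\eps>0$, and a continuous cost $c:\cX\times\cX\to[0,K]$. The choice in \cite{JMS} is $c=\dst^2$. The measures $\mu$ and $\mu^N$ are arbitrary Borel probability measures on $\cX$; neither invariance nor finite support is assumed. We write $\mu^N\weakto\mu$ for weak convergence and $F_\#\mu$ for the push-forward. All $L^2$ spaces are complex, and $\|A\|$ and $\sigma(A)$ are the norm and the spectrum of an operator $A$.

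\section{Background on entropic transfer operators}
\label{sec:background}

\subsection{Plain and entropic optimal transport}

Two standard facts enter the definition of the operators, and they are all that we use from transport theory. A \emph{plan} between two probability measures on $\cX$ is a probability measure on $\cX\times\cX$ that has them as marginals.

First, among the plans between $\mu$ and $\mu^N$ there is one, denoted by $\gamma^N$, that minimizes $\int\dst^2\dd\gamma$. The minimum is the squared Wasserstein distance $W_2(\mu,\mu^N)^2$, and it tends to zero if $\mu^N\weakto\mu$ \cite[Theorems~4.1 and~6.9]{Villani}.

Second, among the plans between $\nu$ and $\mu$ there is a unique one that minimizes $\int c\dd\gamma$ plus $\eps$ times the entropy of $\gamma$ relative to $\nu\otimes\mu$. Its density with respect to $\nu\otimes\mu$ has the form
\begin{equation}\label{eq:g}
  g^\eps(x,y)=\exp\Big(\frac{\alpha(x)+\beta(y)-c(x,y)}{\eps}\Big)
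\end{equation}
with bounded measurable functions $\alpha,\beta$, the \emph{dual potentials}; see \cite{Nutz} or \cite[Section~1.4]{BSSS}.

\subsection{The regularized operator and its approximation}

Take $\nu=F_\#\mu$ in \eqref{eq:g}. Pushing a density forward by $F$ and then transporting it back to $\mu$ by the entropic plan gives the \emph{entropic transfer operator} on $L^2(\mu)$,
\[
  (T^\eps h)(y)=\int t^\eps(x,y)\,h(x)\dd\mu(x),
  \qquad t^\eps(x,y):=g^\eps(F(x),y).
\]
The same construction with $\mu^N$ in place of $\mu$ gives $T^{N,\eps}$ on $L^2(\mu^N)$, with kernel $t^{N,\eps}$.

It is convenient to name the structure of these kernels. Let $(\Omega,\rho)$ be a probability space and $k:\Omega\times\Omega\to[0,K]$ measurable. We call $s$ an \emph{entropic kernel on $(\Omega,\rho)$ for the cost $k$} if
\begin{equation}\label{eq:form}
  s(p,q)=\exp\Big(\frac{a(p)+b(q)-k(p,q)}{\eps}\Big)
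\end{equation}
with bounded measurable $a,b:\Omega\to\R$, and $s$ is bistochastic:
\begin{equation}\label{eq:bistochastic}
  \int s(p,q')\dd\rho(q')=1=\int s(p',q)\dd\rho(p')
  \qquad\text{for $\rho$-almost all $p$ and $q$.}
\end{equation}
By \eqref{eq:g} and the marginal constraints, $t^\eps$ and $t^{N,\eps}$ are entropic kernels on $(\cX,\mu)$ and $(\cX,\mu^N)$, respectively, for the same continuous cost
\[
  \hat c(x,y):=c(F(x),y).
\]

To compare the two operators, disintegrate $\gamma^N$ over $\mu$ into probability measures $\gamma^N_x$. Let $P^N:L^2(\mu)\to L^2(\mu^N)$ be the operator whose adjoint is $(P^{N*}f)(x)=\int f\dd\gamma^N_x$. The extension of $T^{N,\eps}$ to $L^2(\mu)$ is $\hat T^{N,\eps}:=P^{N*}T^{N,\eps}P^N$. It is the integral operator with kernel
\begin{equation}\label{eq:that}
  \hat t^{N,\eps}(x,y)=\iint t^{N,\eps}(v,w)\dd\gamma^N_x(v)\dd\gamma^N_y(w).
\end{equation}

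\section{Convergence of the approximation}

\subsection{Comparison of two entropic kernels}
\label{sec:kernels}

\begin{lemma}\label{lem:kernels}
Let $s$ and $\tilde s$ be entropic kernels on $(\Omega,\rho)$ for the costs $k$ and $\tilde k$. Then
\[
  \|s-\tilde s\|_{L^2(\rho\otimes\rho)}\le\frac M\eps\,\|k-\tilde k\|_{L^2(\rho\otimes\rho)},
  \qquad M:=e^{2K/\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:form} and $0\le k\le K$,
\[
  s(p,q)\,s(p',q')\le M\,s(p,q')\,s(p',q),
\]
because the potentials on the two sides are the same. Integrating over $p'$ and $q'$ with \eqref{eq:bistochastic} gives $s\le M$ almost everywhere. Likewise $\tilde s\le M$.

Put $u:=s-\tilde s$. The logarithm has slope at least $1/M$ on $(0,M]$, so $u^2\le Mu\,(\log s-\log\tilde s)$. By \eqref{eq:form}, $\eps(\log s-\log\tilde s)$ equals $\tilde k-k$ plus a bounded function of $p$ and a bounded function of $q$. By \eqref{eq:bistochastic}, both of these functions are orthogonal to $u$. Hence, in $L^2(\rho\otimes\rho)$,
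\[
  \|u\|^2\le M\,\langle u,\log s-\log\tilde s\rangle
  =\frac M\eps\,\langle u,\tilde k-k\rangle
  \le\frac M\eps\,\|u\|\,\|k-\tilde k\|.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Convergence as $N\to\infty$}{Convergence as N tends to infinity}}
\label{sec:convergence}

We now take $(\Omega,\rho)=(\cX\times\cX,\gamma^N)$. For points $p=(x,v)$ and $q=(y,w)$ of $\Omega$, set
\begin{equation}\label{eq:lift}
  s(p,q):=t^\eps(x,y),\qquad
  \tilde s(p,q):=t^{N,\eps}(v,w),\qquad
  \Delta_N:=\|s-\tilde s\|_{L^2(\gamma^N\otimes\gamma^N)}.
\end{equation}
The following is the main theorem of \cite{JMS}, with a rate added.

\begin{theorem}\label{thm:main}
If $\mu^N\weakto\mu$, then
\begin{equation}\label{eq:main}
  \|\hat T^{N,\eps}-T^\eps\|
  \le\|\hat t^{N,\eps}-t^\eps\|_{L^2(\mu\otimes\mu)}
  \le\Delta_N\longrightarrow0 .
\end{equation}
If $\hat c$ is $L$-Lipschitz in each argument, then $\Delta_N\le 2L\eps^{-1}e^{2K/\eps}\,W_2(\mu,\mu^N)$.
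\end{theorem}

\begin{proof}
The first inequality in \eqref{eq:main} is the Cauchy--Schwarz inequality. The second is Jensen's inequality, since by \eqref{eq:that} the value $(\hat t^{N,\eps}-t^\eps)(x,y)$ is the average of $\tilde s-s$ over $v$ and $w$ with respect to $\gamma^N_x\otimes\gamma^N_y$.

As $\hat c$ is bounded and uniformly continuous, for each $\eta>0$ there is an $L$ such that
\[
  |\hat c(x,y)-\hat c(v,w)|\le\eta+L\,\dst(x,v)+L\,\dst(y,w)
  \qquad\text{for all }x,y,v,w\in\cX.
\]
The marginals of $\gamma^N$ are $\mu$ and $\mu^N$, so $s$ and $\tilde s$ are entropic kernels on $(\Omega,\gamma^N)$ for the costs $k(p,q)=\hat c(x,y)$ and $\tilde k(p,q)=\hat c(v,w)$. Lemma~\ref{lem:kernels} yields
\[
  \Delta_N\le\frac M\eps\,\big(\eta+2L\,W_2(\mu,\mu^N)\big).
\]
Let $N\to\infty$ and then $\eta\to0$. In the Lipschitz case take $\eta=0$.
\end{proof}

\begin{remark}
For $c=\dst^2$ and Lipschitz $F$, one can take $K=D^2$ and $L=2D\max\{1,\operatorname{Lip}F\}$, where $D$ is the diameter of $\cX$. Optimality of $\gamma^N$ was used only through $\int\dst^2\dd\gamma^N\to0$, so \eqref{eq:main} holds for any plans with this property. It also holds for the regularized Koopman operators, which are the adjoints.
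\end{remark}

\subsection{Compactness and convergence of spectrum}
\label{sec:spectrum}

The operators $T^\eps$, $T^{N,\eps}$ and $\hat T^{N,\eps}$ have bounded kernels, so they are Hilbert--Schmidt and therefore compact. The step from norm convergence to spectral convergence is classical, and \cite{JMS} quotes it from \cite{BO,Osborn}. We include the argument, in a form that also serves Section~\ref{sec:matrix}.

For a circle $\Gamma\subset\C\setminus\sigma(A)$, let $E_A:=\frac1{2\pi i}\oint_\Gamma(z-A)^{-1}\dd z$ be the Riesz projection. If its rank is finite, then the spectrum of $A$ inside $\Gamma$ consists of eigenvalues, and the range of $E_A$ is the sum of their generalized eigenspaces. The rank is finite if $A$ is compact and $\Gamma$ encloses just one point of $\sigma(A)$, which is not zero \cite[Section~III.6]{Kato}.

\begin{lemma}\label{lem:perturbation}
Let $A,B$ be bounded operators on a Hilbert space. Suppose that $\|(z-A)^{-1}\|\le R$ on a set $Z\subset\C\setminus\sigma(A)$ and that $2R\|A-B\|\le1$. Then $Z$ does not meet $\sigma(B)$. If $Z$ is a circle of radius $r$, then
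\begin{equation}\label{eq:projection}
  \|E_A-E_B\|\le2rR^2\|A-B\|,
\end{equation}
and the two projections have the same rank as soon as this bound is less than $1$.
\end{lemma}

\begin{proof}
For $z\in Z$, the Neumann series shows that $z-B$ has an inverse of norm at most $2R$. Integrating the identity $(z-B)^{-1}-(z-A)^{-1}=(z-B)^{-1}(B-A)(z-A)^{-1}$ gives \eqref{eq:projection}. If $\|E_A-E_B\|<1$, then each projection is injective on the range of the other.
\end{proof}

\begin{theorem}\label{thm:spectrum}
Let $\mu^N\weakto\mu$. Let $U$ be an open neighbourhood of $\sigma(T^\eps)\cup\{0\}$, let $\lambda\ne0$ be an eigenvalue of $T^\eps$ of algebraic multiplicity $m$, and let $\Gamma$ be a circle around $\lambda$ whose closed disc contains no other point of $\sigma(T^\eps)$. There is a constant $C$ such that for all large $N$:
\begin{enumerate}
\item[(i)] The spectrum of $\hat T^{N,\eps}$ lies in $U$.
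\item[(ii)] $\hat T^{N,\eps}$ has no eigenvalue on $\Gamma$ and exactly $m$ eigenvalues inside, counted with algebraic multiplicity.
\item[(iii)] For each unit eigenvector $\varphi^N$ at one of these eigenvalues there is a generalized eigenvector $\varphi$ of $T^\eps$ at $\lambda$ with $\|\varphi^N-\varphi\|_{L^2(\mu)}\le C\|\hat T^{N,\eps}-T^\eps\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The resolvent of $T^\eps$ is continuous and vanishes at infinity, so it is bounded on $\C\setminus U$ and on $\Gamma$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:perturbation} applies on these two sets to $A=T^\eps$ and $B=\hat T^{N,\eps}$ for large $N$. This gives (i) and (ii). For (iii), take $\varphi:=E_A\varphi^N$ and use $\varphi^N=E_B\varphi^N$ together with \eqref{eq:projection}.
\end{proof}

\subsection{\texorpdfstring{The spectrum of $T^{N,\eps}$ itself}{The spectrum of the discrete operator itself}}
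\label{sec:matrix}

In practice one diagonalizes $T^{N,\eps}$, whose non-zero spectrum may differ from that of $\hat T^{N,\eps}$. Since $\Delta_N$ involves $t^{N,\eps}$ directly, this causes no difficulty. Eigenvectors are now compared along the plan $\gamma^N$, as in the $TL^2$ distance of Garc\'ia Trillos and Slep\v cev \cite{GTS}.

\begin{theorem}\label{thm:matrix}
In the setting of Theorem~\ref{thm:spectrum}, let $0$ lie outside the closed disc bounded by $\Gamma$. Then \textup{(i)} and \textup{(ii)} also hold for $T^{N,\eps}$, and so does \textup{(iii)} with the estimate
\[
  \Big(\int|\varphi^N(v)-\varphi(x)|^2\dd\gamma^N(x,v)\Big)^{1/2}\le C\Delta_N .
\]
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the integral operators on $L^2(\gamma^N)$ with the kernels $s$ and $\tilde s$ from \eqref{eq:lift}, so that $\|A-B\|\le\Delta_N$. The functions of $x$ alone form an isometric copy of $L^2(\mu)$ in $L^2(\gamma^N)$. The operator $A$ acts on this subspace as $T^\eps$, and it vanishes on the orthogonal complement because $s(\cdot,q)$ belongs to the subspace. Thus $A=T^\eps\oplus0$. In the same way $B=T^{N,\eps}\oplus0$, with respect to the functions of $v$ alone. In particular,
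\[
  \|(z-A)^{-1}\|\le\max\big\{\|(z-T^\eps)^{-1}\|,\,|z|^{-1}\big\}
  \qquad\text{for }z\notin\sigma(T^\eps)\cup\{0\},
\]
which is bounded on $\C\setminus U$ and on $\Gamma$ independently of $N$. Moreover $E_A=E_{T^\eps}\oplus0$ and $E_B=E_{T^{N,\eps}}\oplus0$, since $0$ lies outside $\Gamma$. The proof of Theorem~\ref{thm:spectrum} now applies to this pair $A,B$.
\end{proof}

\section{Proof of concept --- two points on a line}
\label{sec:example}

Let $\cX=[0,1]$, $F=\operatorname{id}$, $c=\dst^2$, and $\nu_\ell:=\frac12(\delta_0+\delta_\ell)$ for $0<\ell\le1$. By symmetry the potentials for $\nu_\ell$ are constant. The entropic transfer operator is therefore the matrix
\[
  \frac1{1+e^{-\ell^2/\eps}}
  \begin{pmatrix}1&e^{-\ell^2/\eps}\\ e^{-\ell^2/\eps}&1\end{pmatrix},
\]
with eigenvalues $1$ and $\lambda(\ell)=\tanh\big(\ell^2/(2\eps)\big)$.

Take first $\mu=\nu_1$ and $\mu^N=\nu_{1-1/N}$ with $N\ge2$. Then $W_2(\mu,\mu^N)=1/(\sqrt2N)$, and
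\[
  \|\hat T^{N,\eps}-T^\eps\|=\lambda(1)-\lambda(1-1/N)\sim\lambda'(1)/N,
  \qquad\lambda'(1)>0 .
\]
So the order of convergence in Theorem~\ref{thm:main} cannot be improved.

Take next $\mu=\delta_0$ and $\mu^N=\nu_{1/N}$. Here $\hat T^{N,\eps}=T^\eps$ is the identity on a one-dimensional space, while $T^{N,\eps}$ has the further eigenvalue $\lambda(1/N)>0$. Thus Theorem~\ref{thm:matrix} does not follow by identifying the two non-zero spectra. The extra eigenvalue tends to zero, as that theorem requires.

\section{Comparison to other proofs}
\label{sec:comparison}

\subsection{Convergence of the potentials}

The proof in \cite{JMS} extends the discrete potentials to all of $\cX$, normalizes them, and shows that they are equicontinuous. It extracts a subsequence by the Arzel\`a--Ascoli theorem, passes to the limit in the optimality conditions, and uses uniqueness of the limiting potentials to recover the whole sequence. A separate limit argument for the plans $\gamma^N$ then handles the passage from $t^{N,\eps}$ to $\hat t^{N,\eps}$. Here these steps are replaced by one application of Lemma~\ref{lem:kernels}. The original route also gives uniform convergence of the extended kernels on $\cX\times\cX$, which ours does not and which the theorem does not need.

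One could instead quote a stability theorem for the potentials \cite{CCL,DDD}, which moves the work into its proof. For Lipschitz costs, the estimate of \cite{DDD}, obtained through Hilbert's projective metric, would also lead to a linear rate. The analysis in \cite{BSSS} concerns random samples and an operator with two smoothing steps, which covers stochastic systems as well. It passes through two auxiliary operators and combines sample complexity bounds with a concentration inequality.

\subsection{Stability with respect to the cost}

The closest argument is that of Eckstein and Nutz \cite{EN}. The quantity $\langle u,\log s-\log\tilde s\rangle$ in Lemma~\ref{lem:kernels} is the symmetrized relative entropy of the two plans, which they bound by the integral of the cost difference. From an $L^2$ perturbation of the cost they deduce a total variation estimate with exponent $2/3$, and a constant of the same type as $M$ appears there. Keriven \cite{Keriven} bounds the relative entropy of discrete plans in terms of the Frobenius distance of the costs, using the dual problem. Lemma~\ref{lem:kernels} is a linear $L^2$ version of such estimates. The cancellation of the potentials in its first step is the cyclical invariance used in \cite{GNB}.

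\section{Conclusion}

Norm and spectral convergence of discretized entropic transfer operators follow from the bistochasticity of their kernels and the monotonicity of the logarithm, once both kernels are viewed on the plan $\gamma^N$. The constant in the resulting rate grows exponentially in $1/\eps$. The estimate is therefore suited to fixed $\eps$, as in the theorem of \cite{JMS}. It does not describe the interplay of $\eps$ and $N$ that is analysed there for the shift on the torus.

\end{document}
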